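\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumptions}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}
\def\mG{\mathsf G}\def\mV{\mathsf V}\def\mE{\mathsf E}\def\mW{\mathsf W}
\def\mT{\mathsf T}\def\mv{\mathsf v}\def\mw{\mathsf w}\def\mo{\mathsf o}
\def\rD{\mathrm D}\def\rN{\mathrm N}
\DeclareMathOperator{\Deg}{Deg}

\title{Optimal growth classes for the discrete $p$-heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove well-posedness of the discrete $p$-heat equation, $p\ne2$, for data that grow at infinity. For $p>2$, on graphs of bounded degree, solutions of growth $r^{p/(2(p-2))}h(r)$ exist and are unique if $\int^\infty dr/(rh(r)^{p-2})=\infty$. On a regular tree this condition is also necessary. The result extends to graphs of unbounded degree. For $p<2$ the optimal class is $\exp(o((p-1)^{-r}))$. In both cases the Dirichlet and Neumann problems on finite subgraphs converge to the solution along every exhaustion.
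\end{abstract}
\maketitle

\section{Introduction}

A solution of the heat equation on $\mathbb R^N$ is determined by its initial value only if its size at infinity is restricted. This was discovered by Tikhonov~\cite{Tik}, and T\"acklind~\cite{Tac} found the exact restriction: for nondecreasing $k$, the bound $\exp(|x|k(|x|))$ enforces uniqueness precisely when $\int^\infty dr/k(r)=\infty$. On graphs the linear theory is different but by now well understood. Huang~\cite{Hua} found a threshold of the form $\exp(c\,r\log r)$, and further criteria are given in~\cite{HKS,BMP}. For the $p$-heat equation in the continuum, DiBenedetto and Herrero showed that the critical growth is $|x|^{p/(p-2)}$ if $p>2$, whereas nonnegative solutions need no growth restriction if $p<2$, see~\cite{DH89,DH90}.

The parabolic theory of the \emph{discrete} $p$-Laplacian on infinite graphs was set up by Mugnolo. His main result~\cite[Thm.~3.4]{Mug} gives well-posedness of a Dirichlet and a Neumann realization in $\ell^2$. It also shows that the Dirichlet solution is a weak limit of solutions on a suitable sequence of finite subgraphs. Hua and Mugnolo~\cite{HM} obtained unique $C^1$-solutions in $\ell^r$, $r<\infty$, for $p\ge2$, bounded degree and node weights bounded below. Andreucci and Tedeev~\cite{AT} studied decaying data. Recently S\"urig and Zhao~\cite{SZ} treated a doubly nonlinear equation; in our case their comparison theorem gives uniqueness in $\ell^r$ for $r\le p-1$. All these uniqueness classes are defined by summability. For the filtration equation on graphs, uniqueness of bounded solutions has been characterized in~\cite{BHSW}, but we know of no counterpart of T\"acklind's theorem for the discrete $p$-Laplacian with $p\neq2$.

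Our aim is to prove one. Let $|\mv|$ denote the distance of a node from a root, and suppose for the moment that the degree is bounded. For $p>2$ we obtain well-posedness in the class
\[
|\varphi(t,\mv)|\le C|\mv|^{\frac{p}{2(p-2)}}h(|\mv|)\quad(\mv\text{ large}),
\qquad\text{provided}\qquad\int^\infty\frac{dr}{r\,h(r)^{p-2}}=\infty ,
\]
and we show that the integral condition cannot be weakened. The exponent is one half of the Euclidean one. For $p<2$ the critical growth is doubly exponential and, unlike in the continuum, nonnegative solutions can emerge from zero initial data.

Several tools are borrowed. We control time derivatives by the scaling argument of B\'enilan and Crandall~\cite{BC}. We iterate over growing balls and short time intervals as in Grigor'yan's uniqueness theorem~\cite{Gri}. Our gauges are modeled on the intrinsic metrics of~\cite{FLW}. The use of an elliptic equation to produce non-uniqueness for $p<2$ is familiar from fast diffusion on manifolds~\cite{GMP}. The main new ingredients are a barrier for the linearized equation that is built from the square of the solution, and a $p$-harmonic function on a tree which shows that this barrier loses nothing.

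Section~\ref{sec:setting} introduces the growth classes. The main theorem is stated and proved in Section~\ref{sec:main}, and its optimality in Section~\ref{sec:non}. In Section~\ref{sec:sum} we return to summable data and replace weak convergence of the finite approximations by norm convergence, with no condition on the degree. Standard facts on finite systems are collected in the Appendix.

\section{General setting and the growth classes}\label{sec:setting}

\begin{assum}\label{standing}
Throughout, $p\in(1,\infty)$ and $\mG=(\mV,\mE,a,d)$ is an infinite connected graph with edge weights $a>0$ and node weights $d>0$. Every node has finitely many neighbors. We fix a root $\mo$ and write $|\mv|$ for the combinatorial distance from $\mo$ to $\mv$.
\end{assum}

For $\mv\sim\mw$ put $q(\mv,\mw):=a(\mv,\mw)/d(\mv)$ and $\nabla_{\mv\mw}g:=g(\mw)-g(\mv)$. With $j(s):=|s|^{p-2}s$, let
\[
\Delta_pg(\mv):=\sum_{\mw\sim\mv}q(\mv,\mw)\,j(\nabla_{\mv\mw}g),\qquad
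\Deg(\mv):=\sum_{\mw\sim\mv}q(\mv,\mw).
\]
Our sign of $\Delta_p$ is opposite to that in~\cite{Mug}. Boundedness of $\Deg$ is called uniform local finiteness there. In sums over $\mw\sim\mv$ we often abbreviate $q(\mv,\mw)$ and $\nabla_{\mv\mw}$ to $q$ and $\nabla$; all other functions are then evaluated at $\mv$ unless indicated. The space $\ell^\infty(\mV)$ carries the unweighted norm $\|\cdot\|_\infty$.

We study the Cauchy problem
\begin{equation}\tag{HE$_p$}\label{HE}
\dot\varphi=\Delta_p\varphi+f\quad\text{on }[0,T]\times\mV,\qquad\varphi(0,\cdot)=f_0 .
\end{equation}

\begin{defi}
A function $\varphi:[0,T]\times\mV\to\mathbb R$ is a \emph{solution in} $\mW\subset\mV$ if every $\varphi(\cdot,\mv)$ is absolutely continuous and the differential equation holds for all $\mv\in\mW$ and a.e.\ $t$. \emph{Subsolutions} and \emph{supersolutions} are defined with $\le$ and $\ge$. If $\mW$ is not mentioned, then $\mW=\mV$.

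For finite $\mW$, let $\varphi^\rD_\mW$ be the solution in $\mW$ that has initial value $f_0$ on $\mW$ and vanishes outside $\mW$. Let $\varphi^\rN_\mW$ be the solution of the Cauchy problem on the subgraph induced by $\mW$, extended by zero. An \emph{exhaustion} is an increasing sequence of finite sets with union $\mV$.
\end{defi}

These approximations are well defined by Lemma~\ref{finite}. For $p>2$ we measure growth by means of the following functions.

\begin{defi}
Let $p>2$. A \emph{gauge} is a function $\rho:\mV\to[1,\infty)$ such that the sets $B_R:=\{\rho\le R\}$ are finite and, for some $\Lambda>0$,
\begin{equation}\label{gauge}
|\nabla_{\mv\mw}\rho|\le1\quad(\mv\sim\mw),\qquad
\sum_{\mw\sim\mv}q\,|\nabla\rho|^{p/2}\le\Lambda\quad(\mv\in\mV).
\end{equation}
A \emph{profile} is a nondecreasing $h:[1,\infty)\to[1,\infty)$ for which $h(r)/\sqrt r$ is nonincreasing. We put
\[
\gamma:=\frac p{2(p-2)},\qquad
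X_h:=\Big\{g:\mV\to\mathbb R\ :\ \sup_\mV\frac{|g|}{\rho^\gamma h(\rho)}<\infty\Big\}.
\]
For $p<2$ we put instead
\[
X_*:=\Big\{g:\mV\to\mathbb R\ :\ \lim_{|\mv|\to\infty}(p-1)^{|\mv|}\log^+|g(\mv)|=0\Big\}.
\]
A function $\varphi$ on $[0,T]\times\mV$ is \emph{of class} $X$ if $\mv\mapsto\sup_t|\varphi(t,\mv)|$ belongs to $X$.
\end{defi}

Note that $\rho(\mw)/\rho(\mv)\in[\frac12,2]$ for $\mv\sim\mw$, and that both classes contain $\ell^\infty(\mV)$.

\begin{exa}\label{exgauge}
Let $p>2$ and $\Deg(\mv)\le C(1+|\mv|)^\alpha$. If $0\le\alpha<p/2$, then $\rho=(1+|\mv|)^{1-2\alpha/p}$ is a gauge, and $\rho^\gamma=(1+|\mv|)^{(p-2\alpha)/(2(p-2))}$. If $\alpha=p/2$, then $\rho=1+\log(1+|\mv|)$ is a gauge.
\end{exa}

Let $f\in L^1(0,T;\ell^\infty(\mV))$. We call $U\ge0$ a \emph{majorant} for $(f_0,f)$ if it is absolutely continuous in $t$, $U(0)\ge|f_0|$, and
\[
\dot U\ge\sum_{\mw\sim\mv}q\,(\nabla U)_+^{p-1}+\|f(t)\|_\infty .
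\]
Then $U$ is a supersolution and $-U$ a subsolution, on $\mG$ and on every induced subgraph. Hence $|\varphi^\rD_\mW|\le U$ and $|\varphi^\rN_\mW|\le U$ by Lemma~\ref{finite}.

\begin{lemma}\label{major}
Let $T>0$ and $f\in L^1(0,T;\ell^\infty(\mV))$.
\begin{enumerate}[(1)]
\item Let $p>2$, let $\rho$ be a gauge and let $h$ be a profile with $h(r)=o(\sqrt r)$. If $|f_0|\le A\rho^\gamma h(\rho)$, then there is a majorant $U$ of class $X_h$ with $U\ge A\rho^\gamma h(\rho)$.
\item Let $p<2$, $\Deg\le\Lambda$ and $f_0\in X_*$. For each $\varepsilon>0$ there is a majorant $U\le C_\varepsilon\exp(\varepsilon(p-1)^{-|\mv|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(t):=\int_0^t\|f(s)\|_\infty\,ds$.

(1) Put $M:=\rho^\gamma h(\rho)$. The monotonicity properties of $h$ give $|\nabla M|\le CM|\nabla\rho|/\rho$. Since $p-1\ge p/2$ and $\gamma(p-2)=p/2$, we obtain from~\eqref{gauge}
\begin{equation}\label{gradM}
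\sum_{\mw\sim\mv}q\,|\nabla M|^{p-1}\le C\Lambda M^{p-1}\rho^{1-p}
=C\Lambda M\Big(\frac{h(\rho)}{\sqrt\rho}\Big)^{p-2}.
\end{equation}
The last factor tends to $0$ as $\rho\to\infty$. Thus $(A(1+T))^{p-1}$ times the right-hand side is at most $AM+K$ for some constant $K$, and $U:=A(1+t)M+Kt+F(t)$ is a majorant.

(2) Take $U:=Ke^{\Lambda t}\exp(\varepsilon(p-1)^{-|\mv|})+F(t)$ with $K\ge1$ so large that $U(0)\ge|f_0|$. Then
\[
\sum_{\mw\sim\mv}q\,(\nabla U)_+^{p-1}\le\Lambda(Ke^{\Lambda t})^{p-1}\exp(\varepsilon(p-1)^{-|\mv|})\le\dot U-\dot F.\qedhere
\]
\end{proof}

\section{Well-posedness results}\label{sec:main}

The following is our main result.

\begin{theo}\label{main}
Suppose that one of the following holds.
\begin{itemize}
\item[(A)] $p>2$, $\rho$ is a gauge, and $X:=X_h$ for a profile $h$ with
\begin{equation}\label{T}
\int_1^\infty\frac{dr}{r\,h(r)^{p-2}}=\infty .
\end{equation}
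\item[(B)] $1<p<2$, $\Deg\le\Lambda$ for some $\Lambda$, and $X:=X_*$.
\end{itemize}
Let $T>0$, $f_0\in X$ and $f\in L^1(0,T;\ell^\infty(\mV))$. Then the following assertions hold.
\begin{enumerate}[(1)]
\item The problem~\eqref{HE} has exactly one solution $\varphi$ of class $X$.
\item For every exhaustion $(\mW_n)$, both $\varphi^\rD_{\mW_n}$ and $\varphi^\rN_{\mW_n}$ converge to $\varphi$ at each node, uniformly on $[0,T]$.
\item For $f=0$ the solutions form an order preserving semigroup on $X$ which does not increase $\|\cdot\|_\infty$-distances.
\item In case {\rm(A)}, let $h\equiv1$, let $f$ be independent of $t$, and let $\kappa>\gamma$. If $\mW\supset B_{R+1}$ is finite, then
\[
|\varphi^\rD_\mW-\varphi|+|\varphi^\rN_\mW-\varphi|\le C\rho^\kappa R^{\gamma-\kappa}\qquad\text{on }[0,T]\times B_R,
\]
with $C$ independent of $R$ and $\mW$. Moreover, $f_0\mapsto\varphi(t)$ is Lipschitz continuous for the norm $\|\rho^{-\kappa}\cdot\|_\infty$, uniformly for $t\le T$ and for $f_0$ in sets on which $\|\rho^{-\gamma}f_0\|_\infty$ is bounded.
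\end{enumerate}
\end{theo}

\begin{rem}
Let $\inf d>0$, so that $\ell^2_d(\mV)\subset\ell^\infty(\mV)$. Testing with point masses shows that the Dirichlet and Neumann solutions of~\cite[Thm.~3.4]{Mug} are bounded solutions of~\eqref{HE}. Under (A) or (B) both therefore equal $\varphi$. On these graphs Theorem~\ref{main} enlarges the set of data and the uniqueness class, and it allows every exhaustion and both boundary conditions.
\end{rem}

The proof rests on two local estimates, one for each range of $p$. For $p>2$, $\kappa\ge\gamma$ and two functions $\varphi,\psi$ we write
\[
E_R(t):=\max_{B_R}\rho^{-\kappa}|\varphi(t)-\psi(t)|,
\]
with $E_R:=0$ if $B_R$ is empty.

\begin{prop}\label{key}
Let $p>2$, let $\rho$ be a gauge and let $\kappa\ge\gamma$. There is $t_0=t_0(p,\Lambda,\kappa)>0$ with the following property. Let $A>0$ and $R\ge1$, and let $f$ be independent of $t$ with $\|f\|_\infty\le A^{p-1}$. If $\varphi,\psi$ are solutions in $B_R$ with $|\varphi|,|\psi|\le A\rho^\gamma$ on $[0,T]\times B_{R+1}$, then
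\begin{equation}\label{keyest}
E_R(t)\le2^{\lceil A^{p-2}t/t_0\rceil}\big(E_R(0)+4AR^{\gamma-\kappa}\big),\qquad t\in[0,T].
\end{equation}
\end{prop}

\begin{proof}
Replacing $\varphi$ by $A^{-1}\varphi(A^{2-p}t)$, and likewise $\psi$, we may assume $A=1$. It suffices to prove
\begin{equation}\label{onestep}
E_R(t)\le2E_R(0)+4R^{\gamma-\kappa}\qquad\text{for }t\le\min\{t_0,T\},
\end{equation}
because then $E_R+4R^{\gamma-\kappa}$ at most doubles on each time interval of length $t_0$. The constants $C_1,C_2,K$ below depend only on $p,\Lambda,\kappa$.

\emph{Step 1: an interpolating family.} For $s\in[0,1]$ let $z=z^s$ be the solution in $B_R$ with
\[
z(0)=s\varphi(0)+(1-s)\psi(0)\ \text{ in }B_R,\qquad z=(2s-1)\rho^\gamma\ \text{ outside }B_R .
\]
By comparison, $\varphi\le z^1$ and $z^0\le\psi$ in $B_R$. Since $j\in C^1$, the function $z$ is $C^1$ in $(s,t)$ and $C^2$ in $t$. Hence
\begin{equation}\label{interp}
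\varphi-\psi\le\int_0^1\partial_sz^s\,ds\qquad\text{in }B_R.
\end{equation}
By~\eqref{gradM} with $h\equiv1$, there is $C_1$ such that $(1+C_1t)\rho^\gamma$ is a majorant for $t\le1/C_1$. We require $t_0\le\min\{1/C_1,1/(p-1)\}$. Then $|z|\le2\rho^\gamma$ on $[0,t_0]\times\mV$.

Fix $s$ and consider the linearized operator
\[
Pg:=\dot g-Lg,\qquad Lg(\mv):=\sum_{\mw\sim\mv}c\,\nabla g,\qquad c:=(p-1)\,q\,|\nabla z|^{p-2}\ge0 .
\]
It obeys the comparison principle of Lemma~\ref{finite}. Differentiating the equation gives $P\partial_sz=P\dot z=0$ in $B_R$. Also $Lz=(p-1)\Delta_pz=(p-1)(\dot z-f)$. Thus, with $\zeta:=z+(p-2)t\dot z$,
\begin{equation}\label{Pz}
Pz=-(p-2)\dot z+(p-1)f,\qquad P\zeta=(p-1)f\qquad\text{in }B_R.
\end{equation}
We have $\zeta=z$ at $t=0$ and outside $B_R$, so $|\zeta|\le\rho^\gamma$ there. Let $t_*\in(0,t_0]$ be maximal such that $|\zeta|\le4\rho^\gamma$ on $[0,t_*]\times B_R$. On this set~\eqref{Pz} yields
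\begin{equation}\label{Pzbound}
t\,|Pz|\le|\zeta-z|+(p-1)t\le7\rho^\gamma .
\end{equation}

\emph{Step 2: the barrier.} For $k\in\{\gamma,\kappa\}$ let $\eta:=t^{2/p}$, $\sigma:=\rho^{k-2\gamma}$ and
\[
\Psi_k:=(1+K\eta)\rho^k-\eta\,\sigma z^2 ,
\]
where $K\ge4$ will be fixed below. We also require $Kt_0^{2/p}\le1$, so that
\[
\rho^k\le\Psi_k\le2\rho^k\qquad\text{on }[0,t_0]\times\mV.
\]
We claim that $P\Psi_k\ge0$ on $(0,t_*]\times B_R$. From the identity
\[
\nabla(\sigma z^2)=\sigma\big(2z\nabla z+(\nabla z)^2\big)+z(\mw)^2\nabla\sigma
\]
we get
\[
P\Psi_k=\dot\eta\,(K\rho^k-\sigma z^2)-2\eta\sigma z\,Pz
+\sum_{\mw\sim\mv}c\Big[\eta\sigma(\nabla z)^2+\eta z(\mw)^2\nabla\sigma-(1+K\eta)\nabla\rho^k\Big].
\]
Both $z(\mw)^2|\nabla\sigma|$ and $|\nabla\rho^k|$ are bounded by a constant times $\rho^{k-1}|\nabla\rho|$. Using $\dot\eta=2\eta/(pt)$, $K\eta\le1$ and~\eqref{Pzbound}, we find $C_2$, independent of $K$, such that
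\[
\rho^{-k}P\Psi_k\ge\Big(\frac2p(K-4)-28\Big)\frac\eta t
+\sum_{\mw\sim\mv}c\Big[\frac{\eta(\nabla z)^2}{\rho^{2\gamma}}-C_2\frac{|\nabla\rho|}\rho\Big].
\]
A summand can be negative only if $(\nabla z)^2<C_2\rho^{2\gamma-1}|\nabla\rho|/\eta$. In that case its absolute value is at most
\[
c\,C_2\frac{|\nabla\rho|}\rho\le(p-1)C_2^{p/2}\,\eta^{-\frac{p-2}2}\rho^{(2\gamma-1)\frac{p-2}2-1}\,q|\nabla\rho|^{p/2}
=(p-1)C_2^{p/2}\,\frac\eta t\,q|\nabla\rho|^{p/2},
\]
because $(2\gamma-1)(p-2)=2$ and $\eta^{p/2}=t$. By~\eqref{gauge} the claim holds for
\[
K:=4+\tfrac p2\big(28+(p-1)C_2^{p/2}\Lambda\big).
\]
This also fixes $t_0$.

\emph{Step 3: conclusion.} By~\eqref{Pz} and comparison,
\[
|\zeta|\le\Psi_\gamma+(p-1)t\le3\rho^\gamma\qquad\text{on }[0,t_*]\times B_R .
\]
As $B_R$ is finite, continuity and the maximality of $t_*$ force $t_*=t_0$. Now $\partial_sz\le E_R(0)\rho^\kappa$ in $B_R$ at $t=0$, while $\partial_sz=2\rho^\gamma\le2R^{\gamma-\kappa}\rho^\kappa$ outside $B_R$. A second comparison gives
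\[
\partial_sz\le\big(E_R(0)+2R^{\gamma-\kappa}\big)\Psi_\kappa\le\big(2E_R(0)+4R^{\gamma-\kappa}\big)\rho^\kappa
\]
on $[0,t_0]\times B_R$. Inserting this in~\eqref{interp} and exchanging $\varphi$ and $\psi$ proves~\eqref{onestep}.
\end{proof}

\begin{lemma}\label{sing}
Let $p<2$ and $\Deg\le\Lambda$, and put $b:=1/(p-1)$, $\lambda:=1/(2-p)$. For $\eta>0$ define
\[
y_0:=\eta,\qquad y_{n+1}:=y_n+\Big(\frac{\lambda y_n}{2\Lambda}\Big)^b .
\]
Then $\liminf_nb^{-n}\log y_n>0$. If $\psi$ is a solution, then $\psi+(1+t)^\lambda y_{|\mv|}$ is a supersolution.
\end{lemma}

\begin{proof}
The sequence $(y_n)$ increases to infinity. With $\omega:=(\lambda/2\Lambda)^{b/(b-1)}$ we have $\omega y_{n+1}\ge(\omega y_n)^b$. If $\omega y_N\ge e$, it follows that $\omega y_n\ge\exp(b^{n-N})$ for $n\ge N$. This proves the first assertion.

For $p<2$ one has $j(s+r)-j(s)\le2r_+^{p-1}$ for all real $s,r$. So at a node with $|\mv|=n$, adding $(1+t)^\lambda y_{|\mv|}$ increases $\Delta_p\psi$ by at most
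\[
2\Lambda(1+t)^{\lambda(p-1)}(y_{n+1}-y_n)^{p-1}=\lambda(1+t)^{\lambda-1}y_n ,
\]
which is the time derivative of the added term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Existence.} In case (A), the limit of $h(r)/\sqrt r$ is $0$, since otherwise~\eqref{T} would fail. So in both cases Lemma~\ref{major} bounds all $\varphi^\rD_\mW$ and $\varphi^\rN_\mW$ by one function in $X$; in case (B) we take the infimum over $\varepsilon$. By Lemma~\ref{compact}, every subsequence of $(\varphi^\rD_{\mW_n})$ or $(\varphi^\rN_{\mW_n})$ has a further subsequence converging to a solution of class $X$.

\emph{Uniqueness in case} (A). Let $\varphi,\psi$ be solutions of class $X_h$ with the same data. Suppose first that $f$ does not depend on $t$. Choose $A$ with $|\varphi|,|\psi|\le A\rho^\gamma h(\rho)$ and $\|f\|_\infty\le A^{p-1}$. Let $\kappa:=\gamma+4$ and, for $i\ge0$,
\[
R_i:=2^{2^i},\qquad A_i:=A\,h(R_{i+1})\le A\,h(1)R_i,\qquad\tau_i:=2^it_0A_i^{2-p}.
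\]
We have $\sum_i\tau_i=\infty$ by~\eqref{T}, because
\[
\int_{R_{i+1}}^{R_{i+2}}\frac{dr}{r\,h(r)^{p-2}}\le2^{i+1}h(R_{i+1})^{2-p}\log2 .
\]
Apply Proposition~\ref{key} with $R_i$ and $A_i$ on the interval $[(t-\tau_i)_+,t]$. Since $E_R$ is nondecreasing in $R$,
\[
E_{R_i}(t)\le R_i\Big(E_{R_{i+1}}\big((t-\tau_i)_+\big)+CR_i^{-3}\Big),\qquad C:=4A\,h(1).
\]
Iterate this inequality, starting from $i=k$. After finitely many steps the time argument is $0$, where all $E_R$ vanish. As $R_0R_1\cdots R_i\le R_i^2$, we obtain
\[
E_{R_k}(t)\le C\sum_{i\ge k}R_i^{-1}.
\]
Letting $k\to\infty$ gives $\varphi=\psi$.

Uniqueness follows, interval by interval, if $f$ is an $\ell^\infty(\mV)$-valued step function. For general $f$, choose such a step function $\tilde f$ and put $\delta(t):=\int_0^t\|f-\tilde f\|_\infty$. Then $\varphi-\delta$ is a subsolution and $\varphi+\delta$ a supersolution for the forcing term $\tilde f$. By Lemma~\ref{compact} there is a solution with data $(f_0,\tilde f)$ between them. The same holds for $\psi\pm\delta$. These two solutions are of class $X_h$ and hence coincide. Thus $|\varphi-\psi|\le2\delta(T)$, which can be made arbitrarily small.

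\emph{Uniqueness in case} (B). Let $\varphi,\psi$ be solutions of class $X_*$ with the same data, and let $\eta>0$. By the first part of Lemma~\ref{sing}, $\varphi-\psi\le y_{|\mv|}$ for all $t$ once $|\mv|$ is large. The second part and comparison on large balls give $\varphi-\psi\le(1+T)^\lambda y_{|\mv|}$ everywhere. For fixed $n$ we have $y_n\to0$ as $\eta\to0$. Hence $\varphi\le\psi$, and equality holds by symmetry.

This proves (1), and (2) follows from uniqueness and the subsequence argument above. In (3), the semigroup law is a consequence of uniqueness. The other two properties hold for $\varphi^\rN_\mW$ by comparison, since constants may be added to solutions, and they pass to the limit.

For (4), Lemma~\ref{major} bounds $\varphi$, $\varphi^\rD_\mW$ and $\varphi^\rN_\mW$ by $A\rho^\gamma$, where $A$ depends only on $p,\Lambda,T,\|f\|_\infty$ and a bound for $\|\rho^{-\gamma}f_0\|_\infty$. We may take $A^{p-1}\ge\|f\|_\infty$. If $\mW\supset B_{R+1}$, all three functions are solutions in $B_R$, and~\eqref{keyest} gives the error estimate. Applying~\eqref{keyest} to two solutions and letting $R\to\infty$ gives the Lipschitz estimate.
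\end{proof}

\begin{rem}
The exponent $\gamma$ has a heuristic explanation, which guides the next section. Differences of solutions are transported by a random walk with jump rates of order $|\nabla\varphi|^{p-2}$, and $\varphi$ is nearly a martingale along this walk. If $|\nabla\varphi|\approx g$, then in $R$ steps $\varphi$ changes by about $g\sqrt R$, rather than $gR$. These steps take time $Rg^{2-p}$, which is of order one exactly when $g\sqrt R\approx R^\gamma$.
\end{rem}

\section{Non-uniqueness}\label{sec:non}

In this section $f=0$. For $\alpha\ge0$, let $\mT_\alpha$ be the $5$-regular tree with $a\equiv1$ and $d(\mv)=(1+|\mv|)^{-\alpha}$. Thus $\Deg(\mv)=5(1+|\mv|)^\alpha$, and $\mT_0$ is unweighted.

\begin{theo}\label{sharp}
Let $T>0$.
\begin{enumerate}[(1)]
\item Let $p>2$ and $0\le\alpha<p/2$, and equip $\mT_\alpha$ with the gauge $\rho=(1+|\mv|)^{1-2\alpha/p}$. If a profile $h$ violates~\eqref{T}, then some $f_0\in X_h$ admits two solutions of class $X_h$.
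\item Let $p>2$ and $\alpha>p/2$. Then some bounded $f_0$ on $\mT_\alpha$ admits two bounded solutions.
\item Let $p<2$, and let $\mG$ be any graph with $\Deg\le\Lambda$ and $\inf_{\mv\sim\mw}q(\mv,\mw)>0$. For each $\varepsilon>0$ there is a solution $\varphi\not\equiv0$ with $\varphi(0)=0$ and $0\le\varphi\le C\exp(\varepsilon(p-1)^{-|\mv|})$.
\end{enumerate}
\end{theo}

We deduce (1) and (2) from a single construction.

\begin{prop}\label{tree}
Let $p>2$, $\alpha\ge0$ and $d_n:=(1+n)^{-\alpha}$. Let $1\le m_0<m_1<\dots$, and put $\mu_n:=m_{n+1}-m_n$ and $\omega_n:=d_n(m_n\mu_n)^{-(p-2)/2}$. Assume that, for some $\delta\in(0,1)$,
\begin{equation}\label{hyp}
\frac{\mu_{n+1}}{\mu_n}\to1,\qquad m_n^{2\delta-1}\mu_n\to0,\qquad
\sum_n\omega_n<\infty,\qquad\omega_n^2=o\Big(\frac{\mu_n}{m_n}\Big).
\end{equation}
Then for some arbitrarily small $T_0>0$ there are functions $H$ on $\mT_\alpha$ and $u\ge0$ on $[0,T_0]\times\mT_\alpha$ such that
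\begin{itemize}
\item $\Delta_pH=0$ and $H+u$ is a subsolution,
\item $u(0)=0$ and $u(T_0)\not\equiv0$,
\item $|H|+u\le Cm_{|\mv|}$.
\end{itemize}
\end{prop}

\begin{proof}
Put
\begin{gather*}
\varepsilon^2:=\delta/160,\qquad g_n:=\varepsilon\sqrt{m_n\mu_n},\qquad G_n:=g_n^{p-1},\\
\theta_n:=2d_ng_n^{2-p},\qquad\tau_n:=\sum_{i\ge n}\theta_i .
\end{gather*}
Fix a node $\mv_0$ at a large level $n_0=|\mv_0|$ and let $T_0:=\tau_{n_0}$. The symbol $o(1)$ refers to $n_0\to\infty$ and is uniform in $n\ge n_0$, in the nodes and in time. By~\eqref{hyp} we have $T_0=o(1)$ and $\mu_n/m_n=o(1)$. Consecutive terms of each of the sequences $m_n,g_n,\theta_n$ have ratio $1+o(1)$. In particular, we may assume $\frac78G_n\le G_{n-1}\le\frac87G_n$.

\emph{Step 1: the $p$-harmonic function.} We define $H$, a flux $J$ and a set of \emph{active} nodes recursively. Let $H=J=0$ on all nodes that are not proper descendants of $\mv_0$. Among these nodes only $\mv_0$ is active. Let $\mv$ be $\mv_0$ or one of its descendants, and let $n=|\mv|$. For its four children $\mw$ set
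\[
J(\mw):=\begin{cases}\frac14J(\mv)\pm G_n\ \text{ (each sign twice)},&\mv\text{ active},\\[2pt]
\frac14J(\mv),&\text{otherwise},\end{cases}
\]
and $H(\mw):=H(\mv)+j^{-1}(J(\mw))$. Declare $\mw$ active if $\mv$ is active and $|H(\mw)|<m_{n+1}$. The fluxes of the children of $\mv$ add up to $J(\mv)$, so $\Delta_pH=0$.

By induction $|J(\mv)|\le\frac85G_{|\mv|}$. Hence a child $\mw$ of an active node of level $n$ satisfies $\frac35G_n\le|J(\mw)|\le\frac75G_n$, and $J(\mw)$ has the sign chosen for it. Beyond the last active node of a branch, the increments of $H$ decay geometrically. Since $g_n=o(m_n)$, this gives $|H|\le Cm_{|\mv|}$.

Let $\mv\ne\mv_0$ be active, with $|\mv|=n$. For $\mw\sim\mv$ write $e_\mw:=|\mw|-n=\pm1$ and $c_\mw:=|\nabla H|^{p-2}$. The flux through each edge at $\mv$ has absolute value between $\frac12G_n$ and $\frac85G_n$, and $c_\mw$ is its power with exponent $\frac{p-2}{p-1}\in(0,1)$. Thus $c_\mw\le\frac85g_n^{p-2}$ for all five neighbors, and $c_\mw\ge\frac35g_n^{p-2}$ for the four children. Therefore
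\begin{equation}\label{cond}
\tfrac12g_n\le|\nabla H|\le2g_n,\qquad
\sum_{\mw\sim\mv}c_\mw e_\mw\ge\tfrac45g_n^{p-2},\qquad\sum_{\mw\sim\mv}c_\mw\le8g_n^{p-2}.
\end{equation}

\emph{Step 2: the perturbation.} Let
\[
S(\mv):=m_{|\mv|}^\delta-m_{|\mv|}^{\delta-2}H(\mv)^2
\]
on active nodes, where it is positive, and let $S:=0$ elsewhere. Define
\[
u(t,\mv):=\big((t-\tau_{|\mv|})S(\mv)-T_0/4\big)_+,\qquad t\in[0,T_0].
\]
Then $u(0)=0$ and $u\le m_{|\mv|}$.

Starting at $\mv_0$, always pass to a child $\mw$ with $H(\mv)J(\mw)\le0$. Then $|H(\mw)|\le\max\{|H(\mv)|,2g_{|\mv|}\}$ at each step. By induction, all nodes of this path are active and satisfy $|H|\le m_{|\mv|}/2$, hence $S\ge3/4$. As $\tau_n\to0$, it follows that $u(T_0)\not\equiv0$.

\emph{Step 3: the differential inequality.} For a.e.\ $t$ with $u(t,\mv)=0$ we have $\dot u(t,\mv)=0$, and $\Delta_p(H+u)(\mv)\ge\Delta_pH(\mv)=0$. So let $u(t,\mv)>0$. Then $\mv$ is active, $n:=|\mv|>n_0$, and
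\[
s:=t-\tau_n\in(0,T_0),\qquad S(\mv)>1/4,\qquad\dot u(t,\mv)=S(\mv).
\]
Put $x:=H(\mv)/m_n\in(-1,1)$, $\ell:=m_n^{\delta-1}\mu_n$ and $\chi:=\delta+(2-\delta)x^2\in[\delta,2]$. For $\mw\sim\mv$ and $n':=|\mw|$, the increment from $\mv$ to $\mw$ of the expression defining $S$ is
\[
\big(m_{n'}^\delta-m_n^\delta\big)-H(\mv)^2\big(m_{n'}^{\delta-2}-m_n^{\delta-2}\big)
-m_{n'}^{\delta-2}\big(2H(\mv)\nabla H+(\nabla H)^2\big).
\]
We use $m_{n'}-m_n=e_\mw\mu_n(1+o(1))$, $g_n=o(m_n)$, $m_n^{\delta-2}g_n^2=\varepsilon^2\ell$ and~\eqref{cond} to rewrite it as
\begin{equation}\label{gradS}
-2xm_n^{\delta-1}\nabla H+\ell\,(e_\mw\chi+r_\mw),\qquad|r_\mw|\le4\varepsilon^2+o(1).
\end{equation}
By the second condition in~\eqref{hyp}, both $m_n^{\delta-1}g_n$ and $\ell$ are $o(1)$. So~\eqref{gradS} is $o(1)$, while $S(\mv)>1/4$. Hence all neighbors of $\mv$ are active, \eqref{gradS} equals $\nabla S$, and $S(\mw)=(1+o(1))S(\mv)$.

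By the definition of $u$,
\[
\nabla u\ge s\nabla S+(\tau_n-\tau_{n'})S(\mw)=s\nabla S+e_\mw\theta_nS(\mv)(1+o(1)).
\]
Let $\beta:=1-2sxm_n^{\delta-1}=1+o(1)$ and $\Xi:=s\ell\chi+\theta_nS(\mv)$. Since $4\varepsilon^2/\delta=1/40$, we obtain
\[
\nabla(H+u)\ge\beta\nabla H+\Xi\,(e_\mw+r'_\mw),\qquad|r'_\mw|\le\tfrac1{40}+o(1).
\]
Moreover $\Xi\le2\mu_n+\theta_nm_n=o(g_n)$, by the last condition in~\eqref{hyp}. The monotonicity of $j$, the mean value theorem and~\eqref{cond} now give
\[
j(\nabla(H+u))\ge\beta^{p-1}j(\nabla H)+(p-1)c_\mw\,\Xi\,(e_\mw+r''_\mw),\qquad|r''_\mw|\le\tfrac1{40}+o(1).
\]
Sum over $\mw$. The first terms cancel because $\Delta_pH=0$, and~\eqref{cond} yields, for large $n_0$,
\[
d_n\Delta_p(H+u)(\mv)\ge\Big(\frac45-\frac15-o(1)\Big)\Xi\,g_n^{p-2}
\ge\frac12\theta_ng_n^{p-2}S(\mv)=d_n\dot u(t,\mv).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(1) The profile $\min\{h(r),r^{1/4}\}$ also violates~\eqref{T} and defines a smaller class. So we may assume $h(r)\le r^{1/4}$. Let $\vartheta:=1-2\alpha/p$ and
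\[
M_n:=(1+n)^{\gamma\vartheta}h\big((1+n)^\vartheta\big),\qquad m_n:=\sum_{i=0}^n\frac{M_i}{1+i}.
\]
For $i\le n$ the ratio $M_n/M_i$ lies between the powers of $\frac{1+n}{1+i}$ with exponents $\gamma\vartheta$ and $(\gamma+\frac12)\vartheta$. Hence $m_n\asymp M_n$, $\mu_n\asymp M_n/n$ and $\mu_{n+1}/\mu_n\to1$. Furthermore,
\[
\omega_n\asymp n^{-\alpha}\Big(\frac{M_n^2}n\Big)^{-\frac{p-2}2}\asymp\frac1{n\,h((1+n)^\vartheta)^{p-2}} .
\]
This is $O(1/n)$, and it is summable because~\eqref{T} fails. Thus~\eqref{hyp} holds for every $\delta<1/(2\gamma+1)$.

Take $H$, $u$ and $T_0\le T$ from Proposition~\ref{tree}. By Lemma~\ref{major} there is a supersolution of class $X_h$ above $H+u$. Lemma~\ref{compact} then yields a solution $\varphi\ge H+u$ of class $X_h$ on $[0,T_0]$ with $\varphi(0)=H$. The function that equals $H$ up to time $T-T_0$ and $\varphi(t-T+T_0)$ afterwards is a solution on $[0,T]$. It differs from the stationary solution $H$.

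(2) Take $m_n:=2-(1+n)^{-\sigma}$, where $\sigma\in(0,1)$ satisfies $\sigma(p-2)/2<\alpha-p/2$. Then $\mu_n\asymp n^{-1-\sigma}$ and $\omega_n\asymp n^{-1-(\alpha-p/2)+\sigma(p-2)/2}$, so~\eqref{hyp} holds with $\delta=1/2$. Conclude as in (1), with a large constant as supersolution.

(3) Let $b$ and $\lambda$ be as in Lemma~\ref{sing}. If $\Delta_py=\lambda y$, then $t^\lambda y$ is a solution with initial value $0$. It remains to find a suitable $y\ge0$.

For $R\in\mathbb N$ and $s\ge0$, let $y^s$ solve $\Delta_py=\lambda y$ in $\{|\mv|\le R\}$ with $y=s$ elsewhere. It is obtained by minimizing a strictly convex coercive function of finitely many variables. The maximum principle gives $y^0=0$ and $0\le y^s-y^{s'}\le s-s'$ for $s'\le s$. For $|\mv|\le R$ and $\mw\sim\mv$, the equation implies
\[
q(\mv,\mw)\,(\nabla_{\mv\mw}y^s)_+^{p-1}\le\lambda y^s(\mv)+\Lambda y^s(\mv)^{p-1}.
\]
Hence $y^s(\mw)\le\Phi(y^s(\mv))$, where $\Phi(r):=C_0\max\{r,r^b\}$ and $C_0\ge2$ is independent of $R$ and $s$. Writing $\Phi^n$ for the iterates, we get
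\[
y^s(\mv)\le\Phi^{|\mv|}(y^s(\mo))\qquad\text{for }|\mv|\le R+1 .
\]
In particular $s\le\Phi^{R+1}(y^s(\mo))$, so $y^s(\mo)\to\infty$ as $s\to\infty$.

Given $N\in\mathbb N$, choose $s=s(R)$ with $y^s(\mo)=C_0^{-N}$. A diagonal subsequence converges, as $R\to\infty$, to some $y\ge0$ with $\Delta_py=\lambda y$ on $\mV$ and $y(\mo)=C_0^{-N}$. Since $\Phi^N(C_0^{-N})=1$,
\[
\log^+y(\mv)\le\frac{\log C_0}{b-1}\,b^{|\mv|-N}.
\]
For large $N$ this is at most $\varepsilon b^{|\mv|}$.
\end{proof}

\begin{rem}
(1) By Example~\ref{exgauge} and Theorems~\ref{main} and~\ref{sharp}, for $p>2$ bounded solutions on $\mT_\alpha$ are unique for all bounded data if and only if $\alpha\le p/2$. By the criterion for spherically symmetric graphs in~\cite{KLW}, $\mT_\alpha$ is stochastically complete only for $\alpha\le1$. Thus the equivalence of bounded uniqueness and stochastic completeness, proved for filtration equations in~\cite{BHSW}, fails for the $p$-heat equation.

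(2) On $\mT_0$, Lemmas~\ref{major} and~\ref{compact} give global solutions in $X_h$ whenever $h(r)=o(\sqrt r)$. Existence therefore persists well beyond the threshold for uniqueness.

(3) For $p<2$ our class is optimal on every unweighted graph of bounded degree. For $p>2$ we have shown optimality only on the trees $\mT_\alpha$. We do not determine the optimal class on other individual graphs, such as $\mathbb Z^N$.
\end{rem}

\section{Summable data on arbitrary graphs}\label{sec:sum}

Theorem~\ref{sharp}.(2) shows that bounded solutions need not be unique without some hypothesis on the graph. Under Assumptions~\ref{standing} alone, routine arguments still sharpen the weak convergence in~\cite[Thm.~3.4]{Mug}.

Let $\mathring w$ be the closure of the finitely supported functions in the norm $\|g\|_{\ell^2_d}+\|\nabla g\|_{\ell^p_a}$. For $f_0\in\mathring w$ and $f\in L^2(0,T;\ell^2_d)$, the cited theorem provides a unique $\varphi\in H^1(0,T;\ell^2_d)\cap L^\infty(0,T;\mathring w)$ that satisfies~\eqref{HE} weakly against all test functions in $\mathring w$. We call it the \emph{Dirichlet solution}.

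\begin{prop}
Let $p\in(1,\infty)$, $r\in[1,\infty)$, $f_0\in\ell^r_d$ and $f\in L^1(0,T;\ell^r_d)$. For every exhaustion, $\varphi^\rD_{\mW_n}$ converges in $C([0,T];\ell^r_d)$, and the limit does not depend on the exhaustion. If $r=2$, $f_0\in\mathring w$ and $f\in L^2(0,T;\ell^2_d)$, the limit is the Dirichlet solution.
\end{prop}

\begin{proof}
Let $\varphi,\psi$ be the Dirichlet approximations on the same set $\mW$ with data $(f_0,f)$ and $(g_0,g)$. Testing with $|\varphi-\psi|^{r-1}\operatorname{sgn}(\varphi-\psi)$ and using the monotonicity of $j$ gives
\begin{equation}\label{contr}
\|\varphi(t)-\psi(t)\|_{\ell^r_d}\le\|f_0-g_0\|_{\ell^r_d}+\|f-g\|_{L^1(0,T;\ell^r_d)}.
\end{equation}
For $r=2$ the same estimate holds for Dirichlet solutions. By density we may therefore assume that $f_0$ and $f$ are supported in a fixed finite set and that $f$ is $C^1$ in time.

Applying~\eqref{contr} to the zero solution and to time shifts bounds $\varphi^\rD_\mW$ and $\dot\varphi^\rD_\mW$ in $L^\infty(0,T;\ell^r_d\cap\ell^2_d)$, uniformly in large $\mW$. Testing the equation with $\varphi^\rD_\mW$ then gives a bound in $L^\infty(0,T;\mathring w)$. By reflexivity, every limit provided by Lemma~\ref{compact} lies in $H^1(0,T;\ell^2_d)\cap L^\infty(0,T;\mathring w)$. It satisfies the weak equation for finitely supported test functions, hence for all of $\mathring w$. So it is the Dirichlet solution, and the whole sequence converges at each node.

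By comparison, the approximations with data $(|f_0|,|f|)$ increase with $\mW$ and dominate $|\varphi^\rD_\mW|$. They are bounded in $\ell^r_d$ by~\eqref{contr}. Dominated convergence gives convergence in $\ell^r_d$ for each $t$, and the bound on $\dot\varphi^\rD_\mW$ makes it uniform in $t$.
\end{proof}

\section{Appendix: A reminder on finite systems}

Here $f(\cdot,\mv)\in L^1(0,T)$ for each node $\mv$. For finite $\mW$, let $\partial\mW$ be the finite set of nodes outside $\mW$ that have a neighbor in $\mW$.

\begin{lemma}\label{finite}
Let $\mW$ be finite.
\begin{enumerate}[(1)]
\item Let $\varphi$ be a subsolution and $\psi$ a supersolution in $\mW$ of an equation
\[
\dot g(t,\mv)=\sum_{\mw\sim\mv}F_{\mv\mw}(t,\nabla_{\mv\mw}g)+f(t,\mv),
\]
where each $F_{\mv\mw}(t,\cdot)$ is nondecreasing. If $\varphi\le\psi$ on $\{0\}\times\mW$ and on $[0,T]\times\partial\mW$, then $\varphi\le\psi$ on $[0,T]\times\mW$.
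\item For given initial values on $\mW$ and absolutely continuous values outside $\mW$, the equation $\dot\varphi=\Delta_p\varphi+f$ has exactly one solution in $\mW$ on $[0,T]$. The same holds on the subgraph induced by $\mW$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $m:=\max_\mW(\varphi-\psi)_+$ is absolutely continuous, and $m(0)=0$. For a.e.\ $t$ with $m(t)>0$ we have $\dot m=(\dot\varphi-\dot\psi)(t,\mv)$ at a maximizing node $\mv$. There $\nabla_{\mv\mw}\varphi\le\nabla_{\mv\mw}\psi$ for all $\mw\sim\mv$, so $\dot m\le0$. Hence $m\equiv0$.

(2) Carath\'eodory's theorem gives a local solution. By (1) it is unique and bounded in absolute value by $C+\int_0^t\max_\mW|f|$, so it extends to $[0,T]$.
\end{proof}

\begin{lemma}\label{compact}
Let $(\varphi_n)$ be a sequence such that, for every node $\mv$, the functions $\varphi_n(\cdot,\mv)$ are uniformly bounded and satisfy~\eqref{HE} at $\mv$ for all large $n$. Then a subsequence converges at each node, uniformly on $[0,T]$, to a solution of~\eqref{HE}.

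In particular, let $\underline\varphi\le\overline\varphi$ be a subsolution and a supersolution with $\underline\varphi(0)\le f_0\le\overline\varphi(0)$. Then~\eqref{HE} has a solution between them.
\end{lemma}

\begin{proof}
Since $\mv$ has finitely many neighbors, $|\dot\varphi_n(t,\mv)|\le C_\mv+|f(t,\mv)|$ for large $n$. Apply the Arzel\`a--Ascoli theorem and a diagonal argument, and pass to the limit in the integrated equation. For the second assertion, solve along an exhaustion with exterior values $\underline\varphi$ and use Lemma~\ref{finite}.
\end{proof}

\end{document}
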